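# Filtered colimits of rooted cluster algebras: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gratz and Korff state that the category $\mathsf{mCl}$ of rooted cluster algebras and inducible melting cluster morphisms has all filtered colimits. We show that this is false as printed, for two independent reasons. After the two corresponding adjustments to the definitions, we prove the theorem in one page, for arbitrary filtered diagrams. With the original definitions, we determine exactly which diagrams have a colimit.

## 1. Introduction

**Known results.** Rooted cluster morphisms are due to Assem, Dupont and Schiffler [ADS], and inducible ones to Chang and Zhu [CZ]. Gratz [G] proved that every rooted cluster algebra is a colimit of rooted cluster algebras of finite rank. Qin [Q] uses colimits of chains of subseeds.

The main theorem of Gratz and Korff [GK, Theorems 1.3, 2.12 and 2.31] is the converse of Gratz's theorem. It asserts that every filtered diagram in $\mathsf{mCl}$ has a colimit, namely the cluster algebra of a limit seed. Theirs is the only argument I know for general diagrams. It uses structure lemmas on morphisms from [G], exchangeably connected components, alignment of signs, uniform attainment of submatrices, similarity of seeds, and a four-part induction on mutated directed systems.

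**A necessary correction.** The printed statement cannot be proved, because it is false (Theorem C below). Two steps of the argument in [GK] fail.

1. Lemma 2.27 deduces that an infinite matrix has a positive integer symmetriser from the fact that its finite principal submatrices do.
2. Proposition 2.28 uses the Laurent phenomenon to obtain homomorphisms into the cluster algebra of the limit seed. It gives only homomorphisms into a Laurent ring.

We therefore use a category $\mathsf{Seed}\supseteq\mathsf{mCl}$ that differs from $\mathsf{mCl}$ in exactly these two respects. Symmetrisers are required only for finite principal submatrices, and morphisms may take values in the Laurent ring. The second change matters only when an exchangeable variable is sent to an integer.

**Theorem A.** *The category $\mathsf{Seed}$ has all filtered colimits.*

There is no restriction on rank, and morphisms may melt, identify and specialise variables exactly as in [GK]. The next theorem gives the conclusion of [GK], in the original category, for every diagram for which it is true. Write $\mathcal A$ for the cluster algebra and $\mathcal U$ for the upper cluster algebra.

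**Theorem B.** *Let $(\Sigma_i)$ be a filtered diagram in $\mathsf{mCl}$. Let $\Sigma$ be its colimit in $\mathsf{Seed}$, and let $R$ be the colimit of the rings $\mathcal A(\Sigma_i)$. Then*
$$\mathcal A(\Sigma)\subseteq R\subseteq\mathcal U(\Sigma).$$
*The diagram has a colimit in $\mathsf{mCl}$ if and only if*

* *(i) $\Sigma$ has a positive integer symmetriser, and*
* *(ii) $R=\mathcal A(\Sigma)$.*

*In that case the colimit is $\mathcal A(\Sigma)$.*

**Theorem C.** *Each of (i) and (ii) can fail for a sequence of finite seeds in $\mathsf{mCl}$. Condition (ii) can fail even when all the seeds are skew-symmetric.*

**What is simpler.** Section 3 replaces the construction in [GK, §§2.4–2.6] and uses none of the machinery listed above. As in [GK], the limit cluster is a colimit of sets. The new point is to follow exchange polynomials instead of matrix entries. Morphisms preserve these polynomials by definition, so each one stabilises. This fixes each matrix row up to signs, and an ultrafilter chooses all the signs at once. The only result about cluster algebras used for Theorems A and B is the Laurent phenomenon.

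Treating exchange polynomials as the basic data is familiar from [LP], and the ultrafilter is a standard compactness device. The counterexamples in Section 5 are not needed for the positive results.

## 2. Definitions

A *seed* $\Sigma=(X,\mathrm{ex},B)$ consists of a set $X$ of indeterminates, a subset $\mathrm{ex}$, and an integer matrix $B=(b_{xy})_{x\in\mathrm{ex},\,y\in X}$. Every row must have finite support, and every finite principal submatrix must be skew-symmetrisable.

Call $\Sigma$ *integral* if there are positive integers $d_x$ with $d_xb_{xy}=-d_yb_{yx}$ for all $x,y\in\mathrm{ex}$. The seeds of [GK] are the integral ones.

Mutation at $x\in\mathrm{ex}$ applies the usual matrix mutation and replaces $x$ by $P_x/x$, where
$$P_x=\prod_{b_{xy}>0}y^{b_{xy}}+\prod_{b_{xy}<0}y^{-b_{xy}}.$$
Note that $|b_{xy}|=\deg_yP_x$.

Label the positions in every mutated seed by $X$. For a word $w$ in the alphabet $\mathrm{ex}$, let $y^w$ be the variable in position $y$ after mutating along $w$. Put $n^w=n$ for $n\in\mathbb Z$. Define
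$$\mathcal A(\Sigma)=\mathbb Z[\,y^w:\text{all }y,w\,],\qquad L(\Sigma)=\mathbb Q[X][\mathrm{ex}^{-1}],$$
$$\mathcal U(\Sigma)=\bigcap_w\mathbb Z[\,y^w,\ 1/x^w: y\in X,\ x\in\mathrm{ex}\,].$$
As in [GK], frozen variables are not inverted.

**Locality.** Let $S\subseteq\mathrm{ex}$, and let $Y\subseteq X$ contain $S$ and the supports of the rows indexed by $S$. For $y\in Y$ and words $w$ in $S$, the variable $y^w$ can be computed in the *subseed* $(Y,S,B|_{S\times Y})$. Indeed, mutation at $x\in S$ computes the new variable from row $x$, and the new row $u\in S$ from rows $x$ and $u$. That row is again supported in $Y$.

Hence the Laurent phenomenon ([FZ1, Theorem 3.1], [FZ2, Proposition 11.2]) holds in every rank:
$$\mathcal A(\Sigma)\subseteq\mathcal U(\Sigma)\subseteq L(\Sigma).$$

A *map of seeds* $f:\Sigma\to\Sigma'$ is a ring homomorphism $L(\Sigma)\to L(\Sigma')$ such that $f(X)\subseteq X'\cup\mathbb Z$, $f(\mathrm{ex})\subseteq\mathrm{ex}'\cup(\mathbb Z\setminus\{0\})$, and
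$$f(y^w)=f(y)^{f(w)}\tag{M}$$
for every $y\in X$ and every word $w$ none of whose letters is sent to an integer. These maps are clearly closed under composition. They form the category $\mathsf{Seed}$.

Condition (M) is axiom CM2 of [GK], written with labelled positions. Indeed, if (M) holds for $w$, then an exchangeable variable $x^w$ has exchangeable image exactly when $f(x)\notin\mathbb Z$. So, by induction, the words in (M) are precisely the biadmissible sequences.

An inducible morphism extends uniquely to the localisations $L$. Therefore **$\mathsf{mCl}$ is the subcategory of $\mathsf{Seed}$ consisting of the integral seeds and the maps with $f(\mathcal A(\Sigma))\subseteq\mathcal A(\Sigma')$.**

## 3. Proof of Theorem A

Every small filtered category receives a cofinal functor from a directed poset [AR, Theorem 1.5]. So consider a directed system of seeds $\Sigma_i=(X_i,\mathrm{ex}_i,B^i)$ with maps $f_{ij}$ for $i\le j$.

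Fix an ultrafilter on the index set containing all the tails $\{j:j\ge i\}$. "For almost all $j$" means for all $j$ in some member of this ultrafilter.

**Step 1: the variables.** The maps $f_{ij}$ fix $\mathbb Z$, so the colimit of the sets $X_i\sqcup\mathbb Z$ has the form $X\sqcup\mathbb Z$. Let $\mathrm{ex}\subseteq X$ consist of the elements that come from some $\mathrm{ex}_i$. No element of $\mathrm{ex}_i$ is ever sent to $0$. Hence the colimit maps extend to compatible ring homomorphisms
$$p_i:L(\Sigma_i)\to L:=\mathbb Q[X][\mathrm{ex}^{-1}].$$

For each $y\in X$ choose a preimage at some stage, exchangeable if $y\in\mathrm{ex}$. Push it forward to obtain $y_j\in X_j$ for all large $j$. Distinct variables have distinct lifts, and $y_j$ is exchangeable exactly when $y$ is.

For $r\in L$ and large $j$, let $r_j$ be the result of substituting $y_j$ for each variable $y$ in $r$. Define $w_j$ likewise for a word $w$. Then, for $r\in L$ and $a\in L(\Sigma_i)$,
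$$p_j(r_j)=r\quad\text{and}\quad f_{ij}(a)=p_i(a)_j\qquad\text{for all large }j.\tag{1}$$
For variables this is the definition of a directed colimit of sets. It follows in general because $r$ and $a$ involve only finitely many variables. By (1), $L$ is the colimit of the rings $L(\Sigma_i)$.

**Step 2: the matrix.** Let $x\in\mathrm{ex}$. Choose $i$ with $x_i$ defined, and put $E=p_i(P_{x_i})\in\mathbb Z[X]$. By (M) for the one-letter word $x_i$, and by (1),
$$P_{x_j}=f_{ij}(P_{x_i})=E_j\qquad\text{for all large }j.$$
So row $x_j$ of $B^j$ has entry $\pm\deg_yE$ at $y_j$ for each of the finitely many variables $y$ in $E$, and is zero elsewhere. Only the signs depend on $j$, so one sign pattern occurs for almost all $j$. Use it to define row $x$ of $B$. Then:

> $(*)$ For each finite $S\subseteq\mathrm{ex}$ and almost all $j$, the renaming $y\mapsto y_j$ carries the rows of $B$ indexed by $S$ to the corresponding rows of $B^j$.

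In particular, every finite principal submatrix of $B$ is skew-symmetrisable. So $\Sigma=(X,\mathrm{ex},B)$ is a seed, and $L=L(\Sigma)$. By $(*)$ and locality, for each $y\in X\sqcup\mathbb Z$ and each word $w$,
$$(y^w)_j=y_j^{\,w_j}\qquad\text{for almost all }j.\tag{2}$$

**Step 3: each $p_i$ is a map of seeds.** Only (M) remains to be checked. Let $y\in X_i$, and let $w$ be a word none of whose letters is sent to an integer by $p_i$. Then no $f_{ij}$ sends one of these letters to an integer. Put $z=p_i(y)$ and $u=p_i(w)$. By (M), (1) and (2), for almost all $j$,
$$f_{ij}(y^w)=f_{ij}(y)^{f_{ij}(w)}=z_j^{\,u_j}=(z^u)_j .$$
Applying $p_j$ gives $p_i(y^w)=z^u$, as required.

**Step 4: universality.** Let $g_i:\Sigma_i\to\Sigma'$ be a cocone. By Step 1 there is a unique ring homomorphism $h:L\to L(\Sigma')$ with $hp_i=g_i$ for all $i$. Since $h(y)=g_j(y_j)$, it satisfies the conditions on $X$ and $\mathrm{ex}$. If $h$ sends no letter of $w$ to an integer, then (2) gives, for almost all $j$,
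$$h(y^w)=g_j\bigl(y_j^{\,w_j}\bigr)=g_j(y_j)^{g_j(w_j)}=h(y)^{h(w)}.$$
So $h$ is a map of seeds. ∎

## 4. Theorem B and consequences

### Proof of Theorem B

Keep the notation of Section 3. By (1), the ring colimit is $R=\bigcup_ip_i(\mathcal A(\Sigma_i))\subseteq L$. By (2), $y^w=p_j(y_j^{\,w_j})$ for almost all $j$, so $\mathcal A(\Sigma)\subseteq R$.

Let $r\in R$. By (1), $r_j\in\mathcal A(\Sigma_j)$ for large $j$. Given $w$, write $r$ as a rational function $F$ of finitely many of the variables $y^w$. By (2), for almost all $j$, the element $r_j$ is the same function $F$ of the variables $y_j^{\,w_j}$. The Laurent phenomenon for $\Sigma_j$ shows that $F$ is an integer Laurent polynomial with only exchangeable variables in its denominator. Thus $R\subseteq\mathcal U(\Sigma)$.

*Sufficiency.* Under (i) and (ii), the seed $\Sigma$ and the maps $p_i$ lie in $\mathsf{mCl}$. If the cocone in Step 4 lies in $\mathsf{mCl}$, then so does $h$, because
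$$h(\mathcal A(\Sigma))=\bigcup_ig_i(\mathcal A(\Sigma_i))\subseteq\mathcal A(\Sigma').$$

*Necessity.* Let $g_i:\Sigma_i\to\Sigma'$ be a colimit in $\mathsf{mCl}$, and let $h:\Sigma\to\Sigma'$ be the induced map of seeds. We show that $h$ merely renames the variables. Consider the following maps of seeds out of $\Sigma$.

* The map $k_0$ fixes the frozen variables and sends $\mathrm{ex}$ to $1$. Its target is the seed on $X\setminus\mathrm{ex}$ with no exchangeable variables.
* For $x\in\mathrm{ex}$, the map $k_x$ fixes $x$ and sends all other variables to $1$. Its target is $(\{x\},\{x\},(0))$.

Since $R\subseteq\mathcal U(\Sigma)$, we have
$$k_0(R)\subseteq\mathbb Z[X\setminus\mathrm{ex}],\qquad k_x(R)\subseteq\mathbb Z[x^{\pm1}]\cap\mathbb Z[(2/x)^{\pm1}]=\mathbb Z[x,2/x].$$
The right-hand sides are the cluster algebras of the targets. So each of these maps gives a cocone in $\mathsf{mCl}$, and therefore factors through $h$. It follows that $h$ sends $X$ injectively into $X'$, and sends frozen variables to frozen variables.

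Suppose there is some $z\in X'\setminus h(X)$. Sending $z$ to $1$ or to $-1$, and every other variable to $1$, gives two distinct endomorphisms of $\Sigma'$ in $\mathsf{mCl}$. They have the same composite with every $g_i$, which contradicts the universal property.

So $h$ restricts to bijections $X\to X'$ and $\mathrm{ex}\to\mathrm{ex}'$. By (M), $h(\mathcal A(\Sigma))=\mathcal A(\Sigma')\supseteq h(R)$, which proves (ii). Also $h(P_x)=P_{h(x)}$, so corresponding entries of $B$ and $B'$ have equal absolute values. Since $b_{xy}b_{yx}\le0$, an integer symmetriser of $B'$ is also one of $B$. This proves (i). ∎

### Consequences

**Corollary 1.** *Condition (i) holds if the $\Sigma_i$ have integer symmetrisers with a common upper bound, for example if they are skew-symmetric. Condition (ii) holds if no $f_{ij}$ sends an exchangeable variable to an integer. It also holds if $\mathcal A(\Sigma)=\mathcal U(\Sigma)$.*

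*Proof.* For (i), let $d_x$ be the value taken by $d_{x_j}$ for almost all $j$. If no exchangeable variable is sent to an integer, then (M) for $p_i$ applies to every word, so $R\subseteq\mathcal A(\Sigma)$. The last claim follows from $R\subseteq\mathcal U(\Sigma)$. ∎

This covers the application to the infinite Grassmannian [GK, Theorem 3.3]. By Scott [S], $\mathbb C[\mathrm{Gr}_{m,n}]=\mathcal A(\Sigma_{m,n})\otimes\mathbb C$, where $\Sigma_{m,n}$ is the skew-symmetric rectangle seed. The transition maps preserve the rectangle labelling of the initial Plücker coordinates, so they are induced by inclusions of subseeds. The union of these seeds is the infinite rectangle seed $\Sigma_\infty$. Theorem B and Corollary 1 give
$$\mathbb C[\mathrm{Gr}]=\varinjlim\mathbb C[\mathrm{Gr}_{m,n}]=\mathcal A(\Sigma_\infty)\otimes\mathbb C .$$

We also obtain a corrected form of the statement about ind-objects [GK, Corollary 1.4]. Let $\mathsf{Seed}^\circ$ be the subcategory of maps with $f(\mathrm{ex})\subseteq\mathrm{ex}'$. By (M), these maps restrict to homomorphisms of cluster algebras.

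**Corollary 2.** *Both $\mathsf{Seed}$ and $\mathsf{Seed}^\circ$ have filtered colimits. In each, the compact objects are the finite seeds, and every object is a filtered colimit of finite seeds. Hence each is the ind-completion of its full subcategory of finite seeds.*

*Proof.* If the maps $f_{ij}$ and $g_i$ of Section 3 lie in $\mathsf{Seed}^\circ$, then so do $p_i$ and $h$. This gives the first claim.

The construction shows that every seed is the colimit of its finite subseeds. An infinite seed is therefore not compact, since its identity does not factor through a finite seed.

Let $\Theta$ be a finite seed and $f:\Theta\to\varinjlim\Sigma_i$ a map. Apply $(*)$ to the finitely many exchangeable variables that are images of variables of $\Theta$. By locality, $a\mapsto f(a)_j$ is a map $\Theta\to\Sigma_j$ lifting $f$, for almost all $j$. It lies in $\mathsf{Seed}^\circ$ if $f$ does. By (1), any two lifts eventually agree on the finitely many variables of $\Theta$. So $\Theta$ is compact.

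The last claim is the standard characterisation of ind-completions [KS, Corollary 6.3.5]. ∎

## 5. Proof of Theorem C

### 5.1 Failure of (i)

Let $\Sigma_n$ have exchangeable variables $x_1,\dots,x_n$ and one frozen variable $x_{n+1}$. Let its nonzero matrix entries be $b_{x_kx_{k+1}}=1$ and $b_{x_kx_{k-1}}=-2$. It has the symmetriser $d_k=2^{n-k}$. By locality, the inclusions $\Sigma_n\to\Sigma_{n+1}$ lie in $\mathsf{mCl}$.

A symmetriser of the limit seed must satisfy $d_k=2d_{k+1}$ for all $k$, which is impossible in positive integers. By Theorem B, this sequence has no colimit in $\mathsf{mCl}$.

### 5.2 Failure of (ii)

We attach an extra exchangeable variable $t$ to a finite seed. At the next stage we send $t$ to $1$ and attach a new one further away. One fixed element will belong to every cluster algebra in the sequence, but not to that of the limit seed.

The example uses the loop element of an annulus (compare [SZ]) and the determinant model for arcs (compare [FG]). That $\mathcal A=\mathcal U$ can fail when frozen variables are not inverted is known from [BMS].

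**The diagram.** Record row $v$ of an exchange matrix as the Laurent monomial $\rho_v=\prod_u u^{b_{vu}}$.

Let $\Sigma$ have exchangeable variables $x,y,a_0,a_1,\dots$ and frozen variables $c,e_0,e_2,e_4,\dots$. Put $e_k=c$ for odd $k$. The rows are
$$\rho_x=\frac{y^2}{a_0e_0},\qquad \rho_y=\frac{a_0e_0}{x^2},\qquad \rho_{a_0}=\frac{xa_1}{ye_1},\qquad \rho_{a_i}=\frac{a_{i+1}e_i}{a_{i-1}e_{i+1}}\quad(i\ge1).$$

For odd $m\ge1$, let $\Sigma_m$ have exchangeable variables $x,y,a_0,\dots,a_{m-1},t$ and frozen variables $a_m,c,e_0,e_2,\dots,e_{m-1}$. Its rows are given by the same formulas with $e_m$ read as $ct$, together with $\rho_t=a_{m-1}/a_m$. All these seeds are skew-symmetric.

Let $f_m:\Sigma_m\to\Sigma_{m+2}$ send $t$ to $1$ and fix the other variables. This is a map of seeds. Indeed, by locality we may regard $t$ as frozen while mutating elsewhere. Setting a frozen variable to $1$ deletes its column, and this commutes with mutation.

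By Section 3, the colimit of this sequence in $\mathsf{Seed}$ is $\Sigma$. Put
$$\ell=\frac{x^2+y^2+a_0e_0}{xy}.$$
We shall prove that the $f_m$ lie in $\mathsf{mCl}$ and that $c\ell\in R\setminus\mathcal A(\Sigma)$.

**The cluster variables.** Write $[\,\cdot,\cdot\,]$ for the determinant of two column vectors, and set
$$g=\begin{pmatrix}0&-a_0\\ 1/a_0&\ell\end{pmatrix},\qquad z=\begin{pmatrix}-y\\ x/a_0\end{pmatrix},\qquad v_i=a_i\begin{pmatrix}1\\ \sum_{k=1}^i e_k/(a_{k-1}a_k)\end{pmatrix}.$$
Then $\det g=1$ and $gv_0=(0,1)^{\mathsf T}$. Direct calculation gives
$$[v_0,z]=x,\quad [gv_0,z]=y,\quad [gz,z]=e_0,\quad [v_i,gv_0]=a_i,\quad [v_{i-1},v_i]=e_i.\tag{3}$$
Since $g$ has trace $\ell$, any two vectors $r,s$ satisfy
$$\ell\,[r,s]=[r,gs]-[s,gr].\tag{4}$$

The *brackets* of a list of vectors $(u_0,u_1,\dots)$ are $e_0=[gz,z]$ and the elements
$$[u_i,u_j]\ \ (i<j),\qquad [u_j,gu_i]\ \ (i\le j),\qquad [g^ku_i,z]\ \ (k\in\mathbb Z).$$

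For the seed $\Sigma_m$, let $p=v_{m-1}$, let $q$ be $v_m$ computed with $e_m=ct$, and let $u=(p+q)/t$. Then $[p,q]=ct$ and $[p,u]=[u,q]=c$.

**Lemma.** *The cluster variables of $\Sigma$, including the frozen ones, are the brackets of $(v_0,v_1,\dots)$. Those of $\Sigma_m$ are the brackets of $(v_0,\dots,v_{m-1},u,q)$, except that $t$ replaces $[p,q]=ct$.*

*Proof.* Begin with $\Sigma_m$. Take an annulus with one marked point on the inner boundary, and one marked point on the outer boundary for each vector in the list. Label and order the marked points along the boundary of the universal cover as
$$\cdots<v_0<\cdots<v_{m-1}<u<q<gv_0<\cdots\quad\cdots<gz<z<g^{-1}z<\cdots.$$
For an arc or boundary segment $\sigma$, let $\lambda_\sigma=[r,s]$, where $r<s$ are the ends of a lift. This does not depend on the lift, because $\det g=1$. The $\lambda_\sigma$ are exactly the brackets of the list. Let $\tau$ be the arc $pq$.

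An arc $\sigma$ of a triangulation is a diagonal of a quadrilateral $r_1<r_2<r_3<r_4$. If it is $r_1r_3$, put
$$M_\sigma=[r_1,r_4][r_2,r_3],\qquad N_\sigma=[r_1,r_2][r_3,r_4].$$
If it is $r_2r_4$, interchange these. The Plücker identity gives the Ptolemy relation $\lambda_\sigma\lambda_{\sigma'}=M_\sigma+N_\sigma$, where $\sigma'$ is the flipped arc.

We use two standard facts.

* Every arc lies in a triangulation, all triangulations are connected by flips, and a flip mutates the signed adjacency matrix, including its boundary columns ([FST]; see also [ADS, §1.3]).
* Mutation of a seed at $\sigma$ inverts $\rho_\sigma$ and replaces every other $\rho_\delta$ by $\rho_\delta\,\rho_\sigma^{\max(b_{\delta\sigma},0)}(1+\rho_\sigma)^{-b_{\delta\sigma}}$ [FZ4, Proposition 3.9].

By these facts and the Ptolemy relations, the ratios $M_\sigma/N_\sigma$ obey the same rule under flips. All the $\lambda_\sigma$ are nonzero, being subtraction-free expressions in the initial variables.

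We claim that mutation of $\Sigma_m$ follows flips, in the following sense. The variable at an arc $\sigma$ is $\lambda_\sigma$, except that it is $t$ at $\tau$, and $\rho_\sigma=M_\sigma/N_\sigma$. By (3), this holds for the initial seed and the triangulation with arcs $(v_0,z)$, $(gv_0,z)$, $(v_i,gv_0)$ for $i<m$, and $\tau$.

The assertion about the $\rho_\sigma$ persists under mutation by the rule above. The exchange polynomial at $\sigma$ is $(M_\sigma+N_\sigma)/\gcd(M_\sigma,N_\sigma)$, where the gcd is that of monomials in the current cluster. So it remains to show that this gcd is $c$ if $\tau\in\{\sigma,\sigma'\}$, and is $1$ otherwise.

A variable dividing both monomials must divide the values of two consecutive sides of the quadrilateral. Such sides are distinct, since gluing them would create a puncture. So the variable must be $c$.

The sides whose values are divisible by $c$ are $\tau$, $pu$, $uq$, and the segments $v_{k-1}v_k$ for odd $k<m$. Among these, only the first three share endpoints. If $\tau$ is a side of the quadrilateral, then neither $pu$ nor $uq$ is, because they lie in the triangle $puq$ cut off by $\tau$.

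Thus there is a common factor exactly when $pu$ and $uq$ are consecutive sides, that is, when $\tau$ is one of the two diagonals. The other two sides are then prime to $c$, so the gcd is $c$. This proves the claim.

For $\Sigma$, apply the same argument to the lists $(v_0,\dots,v_m)$ and the corresponding finite subseeds. Here no common factor ever occurs. ∎

**The diagram lies in $\mathsf{mCl}$.** By (4) and $p=tu-q$,
$$c\ell=\ell\,[p,u]=t\,[u,gu]-[q,gu]-[u,gp].$$
By the lemma, $c\ell\in\mathcal A(\Sigma_m)$ for every odd $m$.

Setting $t=1$ sends $q$ to $v_m$ and $u$ to $v_{m-1}+v_m$. By bilinearity, each bracket of $(v_0,\dots,v_{m-1},u,q)$ becomes a sum of brackets of $(v_0,\dots,v_m)$, with one exception. The image of $[u,gu]$ also contains the term
$$[v_{m-1},gv_m]=c\ell+[v_m,gv_{m-1}].$$
The brackets of $(v_0,\dots,v_m)$ and the element $c\ell$ all lie in $\mathcal A(\Sigma_{m+2})$. Hence $f_m$ is a morphism of $\mathsf{mCl}$, and $c\ell\in R$.

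**The element $c\ell$ is not in $\mathcal A(\Sigma)$.** Let $G$ be the free abelian group on $\kappa,\omega,\varepsilon_0,\varepsilon_2,\dots$, and put $\varepsilon_{2k+1}=\kappa-\varepsilon_{2k}$. Give each point $g^kv_i$ the weight $\varepsilon_i$ and each point $g^kz$ the weight $\omega$.

Grade $L(\Sigma)$ by giving each variable in (3) the sum of the weights of its two ends. This is consistent with $e_k=c$ for odd $k$, and it gives $\deg c=\kappa$ and $\deg\ell=0$. By the Ptolemy relations, every bracket is homogeneous, of degree equal to the sum of the weights of its ends.

The homomorphism $G\to\mathbb Z$ sending $\omega$ and every $\varepsilon_i$ to $1$ takes the value $2$ on $\kappa$ and on the degree of every bracket. So an element of $\mathcal A(\Sigma)$ of degree $\kappa$ is an integer linear combination of single brackets of degree $\kappa$. These brackets are
$$c\qquad\text{and}\qquad\gamma_k=[v_{2k+1},gv_{2k}]\quad(k\ge0).$$

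Since $v_{2k+1}=(a_{2k+1}v_{2k}+c\,gv_0)/a_{2k}$, we have
$$\frac{\partial\gamma_k}{\partial a_{2k+1}}=\frac{[v_{2k},gv_{2k}]}{a_{2k}}\ne0 .$$
On the other hand, $c$, $\ell$ and $\gamma_0,\dots,\gamma_{k-1}$ do not involve $a_{2k+1}$. Considering the largest $k$ that occurs, we see that no $\gamma_k$ can occur in such an expression for $c\ell$. That leaves $c\ell\in\mathbb Zc$, which is false.

Thus $R\neq\mathcal A(\Sigma)$. By Theorem B, this sequence of finite skew-symmetric seeds has no colimit in $\mathsf{mCl}$. ∎
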